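\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\YY}{\mathbb Y}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
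\newcommand{\Sc}{\mathcal S}
\newcommand{\ag}{\mathfrak a}
\newcommand{\eg}{\mathfrak e}
\newcommand{\fg}{\mathfrak f}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\lgot}{\mathfrak l}
\renewcommand{\ng}{\mathfrak n}
\newcommand{\ee}{\mathrm e}
\newcommand{\ie}{\mathrm i}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title[Stable finiteness for solvable Lie groups]
{Stable finiteness and AF-embeddability for $C^*$-algebras of solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

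\begin{document}

\begin{abstract}
We characterize the simply connected solvable Lie groups whose $C^*$-algebras are
stably finite, in all dimensions. The condition is that the Pfaffian of the Lie
algebra does not change sign and that every projection of the stabilized algebra
lies in the ideal of the open coadjoint orbits. We also prove that these stably
finite algebras are AF-embeddable. For exponential groups we express the criterion
in terms of the coadjoint action alone, and we show by an example that it cannot be
reduced to the absence of quasi-compact open sets.
\end{abstract}

\maketitle

\section{Introduction}

The $C^*$-algebra of a connected, simply connected solvable Lie group $G$ is
nuclear, but it need not be stably finite, let alone quasidiagonal or
AF-embeddable. These properties were studied by I.~Belti\c t\u a and
D.~Belti\c t\u a in \cite{BB18,BB21a,BB21b}. They proved in
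\cite[Thm.~3.1]{BB21b} that, for $\dim G\notin4\ZZ$, the algebra $C^*(G)$ is stably
finite if and only if it is stably projectionless. Their argument uses the action of
complex conjugation on $K_0(C^*(G))$, which is trivial when $\dim G\in4\ZZ$. In
those dimensions they found AF-embeddable group $C^*$-algebras with nonzero
projections, and they settled several families whose nilradical has codimension one.

By a theorem of Gabe \cite{Ga20}, $C^*(G)$ is AF-embeddable if its primitive ideal
space has no nonempty quasi-compact open subset. When such subsets exist, it is not
clear that stable finiteness suffices. Indeed, the survey \cite{Sc26} records as open
the question whether stably finite type~I $C^*$-algebras are quasidiagonal.

Let $X_1,\dots,X_n$ be a basis of the Lie algebra $\gg$. For $\xi\in\gg^*$ let
$\Pf(\xi)$ be the Pfaffian of the matrix $(\langle\xi,[X_i,X_j]\rangle)_{i,j}$, with
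$\Pf=0$ for odd $n$. The open coadjoint orbits are the connected components of the
set $\{\Pf\ne0\}$. They determine an ideal $\Jc(G)\subseteq C^*(G)$, which is zero
when $\Pf=0$. We prove the following.
\begin{enumerate}[(1)]
\item For every solvable Lie group $G$, stable finiteness, quasidiagonality and
AF-embeddability of $C^*(G)$ are equivalent. They hold if and only if $\Pf$ does not
change sign and every projection of $C^*(G)\otimes\Kc$ lies in $\Jc(G)\otimes\Kc$
(Theorem~\ref{main}).
\item Consequently, stable finiteness is equivalent to being stably projectionless
unless $\Pf$ is nonzero and semidefinite (Corollary~\ref{main-cor}). Since $\Pf$ is
homogeneous of degree $n/2$, the exception requires $n\in4\ZZ$. This contains
\cite[Thm.~3.1]{BB21b} and explains its hypothesis.
\item If $G$ is exponential, the condition on projections has a geometric form. No
open subset of $\{\Pf=0\}$ with quasi-compact orbit space may carry a compactly
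supported cohomology class that is positive on its closed orbits. (See
Theorem~\ref{exp} for the precise statement.)
\item The cohomology class cannot be omitted. There is a completely solvable $G$
whose dual has a nonempty quasi-compact open subset while $C^*(G)$ is stably
projectionless (Theorem~\ref{toric}).
\end{enumerate}
For non-exponential groups, (1) and (2) hold as stated, but we do not translate the
condition on projections into the geometry of orbits.

The proof of (1) compares the isomorphism $K_0(C^*(G))\simeq\ZZ$ with traces. If
$C^*(G)$ is stably finite, this isomorphism is given by a trace on the ideal
generated by any projection. We show that this is possible only in the presence of
open orbits. On each open orbit the isomorphism is the rank multiplied by the sign of
the Pfaffian.

Several ingredients come from earlier work. The deformation of $C^*(G)$ to
$\Cc_0(\gg^*)$ is used as in \cite{ENN93}. For nilpotent groups, its localization to
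subquotients is due to Mohsen \cite[Thm.~2.1]{Mo22}; see also \cite{GK22} for flat
orbits. The use of the algebraic hull goes back to Puk\'anszky \cite{Pu71}. The
primitive ideals over an open orbit were shown in \cite{BB21c} to form a torus and to
be of type~I. Our AF-embeddings combine the extension method of Spielberg \cite{Sp88}
with the theorems of Gabe \cite{Ga20} and Schafhauser \cite{Sc20}. The positivity
condition in (3) is modelled on Sullivan's foliation cycles \cite{Su76}.

The paper is arranged as follows. Section~\ref{tools} produces projections from
$K$-theory classes (Proposition~\ref{proj}) and deduces an abstract AF-embedding
theorem (Theorem~\ref{AF}). Section~\ref{deform} computes the $K$-theory of certain
subquotients of $C^*(G)$ and determines the sign attached to a coadjoint orbit
(Proposition~\ref{sign}). Section~\ref{groups} contains the main results, and
Section~\ref{examples} the examples.

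\subsection*{General notation}
Solvable, nilpotent and exponential Lie groups are connected and simply connected
unless we say otherwise. Lie algebras are denoted by the corresponding Gothic
letters. We write $G_\nu$ for the stabilizer of a point $\nu$, and $\gg(\xi)$ for the
coadjoint isotropy algebra of $\xi\in\gg^*$. Coadjoint orbits are oriented by their
symplectic forms. The $C^*$-algebras we consider are separable, ideals are closed and
two-sided, and $\Kc$ denotes the compact operators. A $C^*$-algebra is called
\emph{quasi-compact} if its primitive ideal space is quasi-compact. Topological
$K$-theory is taken with compact supports.

\section{Traces, projections, and AF-embeddability}\label{tools}

This section collects the $C^*$-algebraic results, which do not involve Lie groups.

\subsection{Notation and known results}
A \emph{trace} is a densely defined lower semicontinuous trace. A trace $\tau$ on
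$\Bc$ is finite on the Pedersen ideal and induces $\tau_*\colon K_0(\Bc)\to\RR$,
compatibly with $*$-morphisms and Morita equivalences. We write
$d_\tau(a)=\lim_j\tau(a^{1/j})$, and $\precsim$ for Cuntz subequivalence. We use the
following facts.
\begin{enumerate}[(F1)]
\item $\Bc$ is stably finite if and only if no nonzero projection of $\Bc\otimes\Kc$
has class $0$ in $K_0(\Bc)$ \cite[Prop.~2.1]{BB21b}.
\item If $\Bc\ne0$ is quasi-compact, it has a full element $a=(b-\epsilon)_+$ with
$b\in\Bc_+$ and $\epsilon>0$. The set $\Sigma=\{\tau\mid\tau(a)=1\}$ is a base of the
cone of traces, and it is compact for pointwise convergence on the Pedersen ideal
\cite[\S3]{TT15}. The full hereditary subalgebra $\Bc_0=\overline{a\Bc a}$ lies in
the Pedersen ideal, so traces are bounded on $\Bc_0$ and $\Sigma$ is metrizable. If
$\Bc$ is also exact and stably finite, then $\Sigma\ne\emptyset$
\cite[Thm.~2.15]{Ro19}.
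\item If $\Bc$ is unital and exact, every state on $K_0(\Bc)$ comes from a tracial
state \cite{BR92,Ha14}.
\item An exact $C^*$-algebra with no nonzero quasi-compact ideal embeds into
$\Cc_0((0,1],\Oc_2)$, which is AF-embeddable \cite[Thm.~A, Cor.~B]{Ga20}.
\item Let $\Bc$ be unital and nuclear, satisfy the universal coefficient theorem
(UCT), and have a faithful tracial state $\tau$. Then $\Bc$ has an embedding into an
AF-algebra whose map on $K_0$ vanishes on $\Ker\tau_*$. (Apply
\cite[Thm.~D, Cor.~5.4]{Sc20} to the simple AF-algebra whose $K_0$-group is
$\QQ\,\tau_*(K_0(\Bc))\subseteq\RR$.)
\item Let $\Ic$ be an ideal of $\Ac$ such that $\Ac/\Ic$ is nuclear, AF-embeddable
and satisfies the UCT. Suppose that $\Ic$ has an embedding $\varphi$ into an
AF-algebra such that $\varphi_*$ vanishes on the range of the index map
$K_1(\Ac/\Ic)\to K_0(\Ic)$. Then $\Ac$ is AF-embeddable.
\end{enumerate}
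When the index map itself vanishes, (F6) is Spielberg's result \cite{Sp88} in the form
of \cite[Lemma~4.5]{BB21b}. To reduce to that case, let $\Dc$ be the hereditary
subalgebra generated by $\varphi(\Ic)$. It is AF, and its $K_0$-group injects into
that of the ambient AF-algebra. Since $\varphi\colon\Ic\to\Dc$ is nondegenerate, it
extends to multipliers and embeds $\Ac$ into an extension of $\Ac/\Ic$ by $\Dc$. The
index map of that extension is zero.

\subsection{Projections from positive classes}
For simple $\mathcal Z$-stable algebras, a result of the following kind appears in the
appendix of \cite{EGLN20}. We assume neither simplicity nor regularity.

\begin{proposition}\label{proj}
Let $\Bc$ be an exact quasi-compact $C^*$-algebra that has nonzero traces. If
$x\in K_0(\Bc)$ and $\tau_*(x)>0$ for every trace $\tau\ne0$, then a positive multiple
of $x$ is the class of a nonzero projection of $\Bc\otimes\Kc$.
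\end{proposition}

\begin{proof}
We replace $\Bc$ by the algebra $\Bc_0$ of (F2). Write $x=[P]-[Q]$, where $P,Q$ are
projections in a matrix algebra over the unitization and have the same scalar part.
Put $v=PQ$. By quasi-compactness there is a positive contraction $e\in\Bc$ such that
$(e-s)_+$ is full for all $s\in(0,1)$. Replace $P,Q,v$ by $P\oplus1$, $Q\oplus1$,
$v\oplus(1-e)^{1/2}$. Then
\[
c:=P-vv^*,\qquad d:=Q-v^*v
\]
are positive contractions with entries in $\Bc$, we have $cv=vd$, and $(c-s)_+$ is
full for $s\in(0,1)$. Expanding the powers gives $\tau(c^j)-\tau(d^j)=\tau_*(x)$ for
all $j\ge1$. Therefore
\begin{equation}\label{gap}
d_\tau((c-s)_+)=d_\tau((d-s)_+)+\tau_*(x)\qquad(0<s<1).
\end{equation}

Choose $\delta,C>0$ such that $\tau_*(x)\ge\delta$ and $2\tau(d)\le C$ for all
$\tau\in\Sigma$. Choose $m$ with $m\delta\ge C+1$, and numbers
$\frac12=s_0<s_1<\dots<s_m<1$. Set
\[
y=\bigoplus_{i=1}^m(d-s_{i-1})_+,\qquad z=\bigoplus_{i=1}^m(c-s_i)_+ .
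\]
For $\tau\in\Sigma$ we have $d_\tau(y)\le mC$. By \eqref{gap} and telescoping,
$d_\tau(z)-d_\tau(y)\ge m\delta-C\ge1$. Hence there is $\gamma<1$ with
$d_\tau(y)\le\gamma\,d_\tau(z)$ for all traces.

Fix $\epsilon>0$ with $2\epsilon<\min_i(s_i-s_{i-1})$. Let $D$ be a state on the Cuntz
semigroup normalized at $z$. Its regularization $h\mapsto\sup_{\eta>0}D((h-\eta)_+)$
equals $d_\tau$ for a lower semicontinuous quasitrace $\tau$, which is additive by
exactness \cite[\S4]{ERS11}. It is densely defined because $z$ is full and
$d_\tau(z)\le1$. Thus $D((y-\epsilon)_+)\le d_\tau(y)\le\gamma<1$. Also,
$(y-\epsilon)_+$ is dominated by a multiple of the full element $z$. These two
properties imply $(y-\epsilon)_+^{\oplus l}\precsim z^{\oplus l}$ for some $l\ge1$, by
\cite[Prop.~2.1]{OPR12}. So there is a matrix $w$ over $\Bc$ such that
$w^*w=(y-2\epsilon)_+^{\oplus l}$ and $ww^*$ lies in the hereditary subalgebra
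generated by $z^{\oplus l}$. Define
\[
u=w+\Bigl(\bigoplus_{i=1}^m v(s_i-d)_+\Bigr)^{\oplus l}.
\]
Then $u=P^{\oplus ml}uQ^{\oplus ml}$. As $v(s_i-d)_+=(s_i-c)_+v$, the two terms of $u$
have orthogonal ranges. Thus $u^*u$ is a direct sum of elements
\[
(d-s_{i-1}-2\epsilon)_++(Q-d)(s_i-d)_+^2,
\]
each of which is invertible in the corner of $Q$. By polar decomposition,
$Q^{\oplus ml}$ is equivalent to a projection $Q'\le P^{\oplus ml}$. The projection
$P^{\oplus ml}-Q'$ has scalar part of rank zero, so its entries lie in $\Bc$. Its
class is $mlx\ne0$.
\end{proof}

\subsection{An AF-embedding theorem}

\begin{theorem}\label{AF}
Let $\Ac$ be a nuclear $C^*$-algebra with only finitely many quasi-compact ideals.
Assume that $\Ac/\Ic$ satisfies the UCT for every ideal $\Ic$ invariant under
$\Aut(\Ac)$. If $\Ac$ is stably finite, then it is AF-embeddable.
\end{theorem}

\begin{proof}
Let $\Ic\ne0$ be an $\Aut(\Ac)$-invariant ideal such that $\Ac/\Ic$ is AF-embeddable.
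We construct an ideal $\Ic'\subsetneq\Ic$ with the same two properties, such that
$\Ic$ or $\Ic'$ is quasi-compact. Starting from $\Ic=\Ac$, the process reaches $0$ in
finitely many steps, which proves the theorem.

Case 1: $\Ic$ is not quasi-compact.

Let $\Ic'$ be the sum of the quasi-compact ideals contained in $\Ic$. It is invariant
and quasi-compact. The preimage in $\Ic$ of a quasi-compact ideal of $\Ic/\Ic'$ is
quasi-compact, so $\Ic/\Ic'$ has no nonzero ideal of this kind. By (F4), $\Ic/\Ic'$
has an AF-embedding that vanishes on $K_0$. By (F6), $\Ac/\Ic'$ is AF-embeddable.

Case 2: $\Ic$ is quasi-compact.

Let $\Sigma\ne\emptyset$ be a compact base of the traces on $\Ic$, and put
$R=\Ker(K_0(\Ic)\to K_0(\Ac))$. We claim that
$\Sigma_R:=\{\tau\in\Sigma\mid\tau_*(R)=0\}$ is nonempty. Otherwise, by compactness,
there are $x_1,\dots,x_r\in R$ such that the compact convex set
$\{(\tau_*(x_j))_j\mid\tau\in\Sigma\}\subseteq\RR^r$ does not contain $0$. Separating
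it from $0$ by a linear form with integer coefficients, we get $x\in R$ that is
strictly positive on $\Sigma$. Proposition~\ref{proj} then gives a nonzero projection
with class $0$ in $K_0(\Ac)$, contrary to (F1).

Let $(\tau_j)_{j\ge1}$ be dense in $\Sigma_R$ and put $\tau=\sum_j2^{-j}\tau_j$. The
kernel $\Ic'\subsetneq\Ic$ of $\tau$ is the intersection of the kernels of all traces
that vanish on $R$, so it is invariant. The algebra $\Ic/\Ic'$ satisfies the UCT by the
two-out-of-three property, and $\tau$ induces a faithful trace on it. Apply (F5) to the
unitization of a full hereditary subalgebra on which this trace is bounded, and
stabilize. We obtain an AF-embedding of $\Ic/\Ic'$ that vanishes on $\Ker\tau_*$. The
index map $K_1(\Ac/\Ic)\to K_0(\Ic/\Ic')$ factors through $R$, so (F6) shows that
$\Ac/\Ic'$ is AF-embeddable.
\end{proof}

\subsection{Vanishing of $K$-theory along fibres}
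We include the short proof of the following standard fact.

\begin{lemma}\label{fibres}
Let $\Prim(\Bc)\to\RR^m$ be a continuous map. If all the corresponding fibres of $\Bc$
have zero $K$-theory, then $K_*(\Bc)=0$.
\end{lemma}

\begin{proof}
By induction on $m$, it suffices to treat a $\Cc([0,1])$-algebra. Each fibre is the
inductive limit of the restrictions to closed neighbourhoods of its base point. So,
given $x\in K_*(\Bc)$, we can subdivide $[0,1]$ into finitely many closed intervals on
each of which $x$ restricts to $0$. The fibres at the division points have zero
$K$-theory, and the Mayer--Vietoris sequence gives $x=0$.
\end{proof}

\section{$K$-theory of subquotients and coadjoint orbits}\label{deform}

In this section $G$ is a solvable Lie group and $\ng$ is a nilpotent ideal of $\gg$
that contains $[\gg,\gg]$. We put $V=G/N\simeq\RR^k$. For $Y\subseteq\ng^*$ we denote
by $\wt Y\subseteq\gg^*$ its preimage under the restriction map.

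\subsection{Subquotients}
The group $G$ is obtained from $N$ by $k$ successive semidirect products with $\RR$.
Hence a twisted crossed product $\Bc\rtimes(G,N)$ in the sense of Green \cite{Gr78} is
a $k$-fold crossed product of $\Bc$ by $\RR$. Connes' Thom isomorphism \cite{Co81}
gives $K_*(\Bc)\simeq K_{*+k}(\Bc\rtimes(G,N))$. This is natural for equivariant
morphisms and hence, by linking algebras, for equivariant Morita equivalences.

The Kirillov map $\ng^*/N\to\widehat N$ is a homeomorphism \cite{Br73}. So a
$G$-invariant locally closed set $Y\subseteq\ng^*$ defines a subquotient $C^*(N)_Y$ of
$C^*(N)$, and a subquotient
\[
C^*(G)_Y:=C^*(N)_Y\rtimes(G,N)
\]
of $C^*(G)$. If $G$ is exponential, then $\widehat G$ is homeomorphic to $\gg^*/G$
\cite{LL94}, and the restriction to $N$ of the representation $\pi_\xi$ is supported
on the closure of $G(\xi|_\ng)$. In that case the spectrum of $C^*(G)_Y$ is $\wt Y/G$.

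\begin{lemma}\label{ideals}
\begin{enumerate}[{\rm(i)}]
\item The ideals of $C^*(G)_Y$ that are invariant under the dual action of
$\widehat V$ are the algebras $C^*(G)_{Y'}$, with $Y'$ invariant and relatively open
in $Y$.
\item A quasi-compact ideal of a $C^*$-algebra is invariant under every continuous
action of a connected group.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Takai duality, $\Ic\mapsto\Ic\rtimes\RR$ is a bijection from the invariant
ideals of $\Bc$ onto the ideals of $\Bc\rtimes\RR$ invariant under the dual action.
Apply this $k$ times.

(ii) Such an ideal $\Ic$ is generated by $(b-\epsilon)_+$ for some $b\in\Ic_+$ and
$\epsilon>0$. If $\|\alpha(b)-b\|<\epsilon$, then $(b-\epsilon)_+\precsim\alpha(b)$,
so $\Ic\subseteq\alpha(\Ic)$. Applying this to $\alpha^{\pm1}$, we see that the
stabilizer of $\Ic$ is an open subgroup.
\end{proof}

\subsection{Families of Lie brackets}
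Consider Lie brackets $[\cdot,\cdot]_\lambda$ on the vector space $\gg$ that depend
polynomially on a parameter $\lambda$ in a cube $\Lambda$, take values in $\ng$, and
are nilpotent on $\ng$. Let $\Nc$ and $\Fc$ be the $C^*$-algebras of the group bundles
$\bigsqcup_\lambda N_\lambda$ and $\bigsqcup_\lambda G_\lambda$. They are
$\Cc(\Lambda)$-algebras with fibres $C^*(N_\lambda)$ and $C^*(G_\lambda)$, and $\Fc$ is
a $k$-fold crossed product of $\Nc$ by $\RR$.

\begin{lemma}\label{spectrum}
The Kirillov maps identify the spectrum of $\Nc$ with the orbit space of
$\Lambda\times\ng^*$, equipped with the quotient topology.
\end{lemma}

\begin{proof}
Let $\fg$ be the free nilpotent Lie algebra of step $\dim\ng$ on the vector space
$\ng$. The identity of $\ng$ extends to surjective morphisms
$q_\lambda\colon\fg\to\ng_\lambda$ that depend continuously on $\lambda$. Integration
along their fibres gives a morphism $\Cc(\Lambda)\otimes C^*(F)\to\Nc$, which is
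surjective because it is so over each $\lambda$. Thus $\widehat\Nc$ is a closed subspace
of $\Lambda\times\fg^*/F$. It is the image of the closed embedding
$(\lambda,\nu)\mapsto(\lambda,\nu\circ q_\lambda)$ of $\Lambda\times\ng^*$, whose range
is $F$-invariant.
\end{proof}

Hence a locally closed set $\YY\subseteq\Lambda\times\ng^*$ whose fibres $Y_\lambda$ are
$G_\lambda$-invariant defines a subquotient $\Fc_\YY$ of $\Fc$, with fibres
$C^*(G_\lambda)_{Y_\lambda}$.

The basic family is $[\cdot,\cdot]_t=t[\cdot,\cdot]$, $t\in[0,1]$. For this family we
abbreviate $\Fc_{[0,1]\times Y}$ to $\Fc_Y$. Its fibre at $0$ is $\Cc_0(\wt Y)$ and its
fibre at $1$ is $C^*(G)_Y$. The next result is a variant of \cite[Thm.~2.1]{Mo22}.

\begin{proposition}\label{Kiso}
For every invariant locally closed $Y\subseteq\ng^*$ and every $t\in[0,1]$, the
evaluation $\ev_t\colon\Fc_Y\to C^*(G_t)_Y$ is an isomorphism on $K$-theory.
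\end{proposition}

\begin{proof}
We must show that $\Ker\ev_t$ has zero $K$-theory. By the Thom isomorphism, the
assertion for the pair $(\gg,\ng)$ follows from the one for $(\ng,\ng)$. So let
$\gg=\ng$, and use induction on $\dim\ng$.

The space $\ng^*$ has a finite filtration by invariant open sets such that each layer
admits a continuous map to a Euclidean space whose nonempty fibres are the orbits
\cite[Thm.~3.1.14]{CG90}. By six-term exact sequences and Lemma~\ref{fibres}, we may
assume that $Y=N\nu$ is a single orbit. If it is a point, then $\Fc_Y=\Cc([0,1])$.
Otherwise, choose an ideal $\ng'\supseteq\ng(\nu)$ of codimension one. Then $Y$ is the
full preimage of its restriction $Y'\subseteq\ng'^*$ \cite[Thm.~2.5.1]{CG90}. So the
quotient $\Fc_Y$ of $\Fc$ coincides with the quotient $\Fc_{Y'}$ attached to the pair
$(\ng,\ng')$, since they have the same irreducible representations. The induction
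hypothesis and the Thom isomorphism finish the proof.
\end{proof}

We thus obtain isomorphisms
\[
\Phi_Y:=(\ev_1)_*(\ev_0)_*^{-1}\colon K^*(\wt Y)\to K_*(C^*(G)_Y),
\]
which commute with inclusions of open subsets and restrictions to closed subsets.

For a connected oriented manifold $X$ of even dimension, let $\beta_X\in K^0(X)$ be the
class that comes from an open ball and satisfies $\int_X\ch\beta_X=1$. It does not
depend on the ball.

\subsection{The sign of an orbit}

\begin{proposition}\label{sign}
There are signs $\kappa_d\in\{\pm1\}$, depending only on $d$, with the following
property. Let $Y\subseteq\ng^*$ be a locally closed $G$-orbit such that $\Oc:=\wt Y$ is
a coadjoint orbit of dimension $2d$. If $\Oc$ is open or $G$ is exponential, then
$\kappa_d\Phi_Y(\beta_\Oc)$ is the class of a nonzero projection of
$C^*(G)_Y\otimes\Kc$.
\end{proposition}

\begin{proof}
Put $\beta_t=(\ev_t)_*(\ev_0)_*^{-1}\beta_\Oc\in K_0(C^*(G_t)_Y)$. This class is
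nonzero by Proposition~\ref{Kiso}.

Step 1: $\kappa_d\beta_t$ is the class of a projection for small $t>0$.

We magnify $\gg^*$ around a point $\xi\in\Oc$. Let $\nu=\xi|_\ng$. For
$(a,b)\in[0,1]^2$, let $\eg_{a,b}=\gg\oplus\RR Z$ be the Lie algebra in which $Z$ is
central and
\[
[X,X']_{a,b}=b\bigl(a[X,X']+\langle\xi,[X,X']\rangle Z\bigr)\qquad(X,X'\in\gg).
\]
We use the nilpotent ideal $\ng\oplus\RR Z$, and identify $\ng^*$ and $\gg^*$ with the
hyperplanes $\{Z=1\}$ in the two duals. Put $Y_a=a^{-1}(Y-\nu)$ for $a>0$ and
$Y_0=T_\nu Y$. The set $\YY=\{(a,b,\eta)\mid\eta\in Y_a\}$ is invariant, and it is
locally closed because $Y$ is an embedded submanifold. Let $\Bc$ be the corresponding
$\Cc([0,1]^2)$-algebra.

For $a>0$, the map $X\mapsto aX+\langle\xi,X\rangle Z$ embeds $\gg_{a^2b}$ into
$\eg_{a,b}$ as a complement of $\RR Z$, and its transpose is $\eta\mapsto\xi+a\eta$.
So the restriction of $\Bc$ to $\{a\}\times[0,1]$ is the restriction of $\Fc_Y$ to
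$[0,a^2]$.

For $a=0$, the algebra $\eg_{0,1}$ is the product of an abelian algebra and the
Heisenberg algebra of the symplectic space $\gg/\gg(\xi)$. The set $\wt Y_0=T_\xi\Oc$ is
one of its coadjoint orbits. Thus the restriction of $\Bc$ to $\{0\}\times[0,1]$ is the
Weyl quantization field of the symplectic space $T_\xi\Oc$, whose isomorphism class
depends only on $d$. By Proposition~\ref{Kiso}, this field sends $\beta_{T_\xi\Oc}$ to
$\kappa_d$ times the class of a rank-one projection, for a sign $\kappa_d$ that depends
only on $d$.

By Proposition~\ref{Kiso} for each $a$ and by Lemma~\ref{fibres}, restriction to the
edge $b=0$ is an isomorphism on $K_*(\Bc)$. Over that edge we have the algebra
$\Cc_0(\{(a,\eta)\mid\eta\in\wt Y_a\})$. A neighbourhood of $[0,1]\times\{0\}$ in its
spectrum is the product of $[0,1]$ and a ball in $T_\xi\Oc$. The Bott class of this
neighbourhood therefore extends to a class $x\in K_0(\Bc)$. The value of $\kappa_dx$ at
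$(a,1)$ is $\kappa_d\beta_{a^2}$ for $a>0$, and its value at $(0,1)$ is the class of a
projection. Projections, and equalities between $K$-classes, extend from a fibre to a
neighbourhood. This proves Step~1.

Step 2: passing to $t=1$.

If $\Oc$ is open, then it is a component of $\{\Pf\ne0\}$, hence a cone. The
isomorphisms $\gg_t\to\gg$, $X\mapsto tX$, then trivialize $\Fc_Y$ over $(0,1]$, and
$\beta_t$ is constant in this trivialization. If $G$ is exponential, then each
$C^*(G_t)_Y$ with $t>0$ is an elementary $C^*$-algebra. So exactly one of $\pm\beta_t$
is the class of a projection. Both alternatives are open conditions on $t\in(0,1]$, so
the same one holds for all $t$.
\end{proof}

\section{Stably finite $C^*$-algebras of solvable Lie groups}\label{groups}

From now on $\ng=[\gg,\gg]$ and $n=\dim G$. Since $\Pf(\xi)$ depends only on
$\xi|_\ng$, every open coadjoint orbit has the form $\Oc=\wt\Omega$ for an open
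$G$-orbit $\Omega\subseteq\ng^*$. We define
\[
\Jc_\Oc:=C^*(G)_\Omega,\qquad \Jc(G):=\bigoplus_{\Oc\text{ open}}\Jc_\Oc .
\]
The sum is finite, since $\{\Pf\ne0\}$ has finitely many components.

\begin{theorem}\label{main}
For every solvable Lie group $G$ the following assertions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $C^*(G)$ is AF-embeddable.
\item $C^*(G)$ is quasidiagonal.
\item $C^*(G)$ is stably finite.
\item The polynomial $\Pf$ does not take both positive and negative values, and every
projection of $C^*(G)\otimes\Kc$ belongs to $\Jc(G)\otimes\Kc$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{main-cor}
Assume that $G$ has no open coadjoint orbit, or that $\Pf$ changes sign. (One of these
holds whenever $\dim G\notin4\ZZ$.) Then $C^*(G)$ is stably finite if and only if it is
stably projectionless, and in that case it is AF-embeddable.
\end{corollary}

\begin{proof}
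If $\Pf=0$, then $\Jc(G)=0$ and Theorem~\ref{main} applies. If $\Pf$ changes sign, then
$C^*(G)$ is not stably finite by that theorem, and so it is not stably projectionless
by (F1).
\end{proof}

We prove Theorem~\ref{main} in the next three subsections.

\subsection{The algebraic hull and quasi-compact ideals}
Following \cite[p.~521]{Pu71}, we fix a solvable Lie group $L$ that contains $G$ as a
closed subgroup, such that $[L,L]=N$ and $\lgot$ is an algebraic Lie algebra. The group
$H:=\Ad(L)|_\gg\subseteq\Aut(\gg)$ is the identity component of a solvable real
algebraic group. It need not be simply connected. It acts on $C^*(G)$ and on $\ng^*$.

\begin{lemma}\label{finite}
Every quasi-compact ideal of $C^*(G)$ equals $C^*(G)_\Omega$ for an $H$-invariant open
set $\Omega\subseteq\ng^*$. There are only finitely many quasi-compact ideals.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{ideals}. Exhausting $\Omega$ by the
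saturations of relatively compact open subsets, we see that $\Omega=HC$ for some compact
$C\subseteq\Omega$. So it suffices to prove the following: a closed $H$-invariant
semialgebraic set $X\subseteq\ng^*$ has only finitely many relatively open subsets of
the form $\Omega=HC$ with $C$ compact. We use induction on $\dim X$, the empty set being
the trivial case.

Consider the semialgebraic set $R=\{(\nu,h\nu)\mid\nu\in X,\ h\in H\}$. Let $X_0$ be the
set of $\nu\in X$ for which the fibre of $\overline R$ over $\nu$ differs from
$\overline{H\nu}$. It is invariant and semialgebraic. By Hardt's theorem
\cite[Thm.~9.3.2]{BCR98}, $X$ has a finite semialgebraic partition over whose pieces the
pair $(X\times X,R)$ is trivial. The set $X_0$ misses the interior in $X$ of each piece.
Hence $X_1:=\overline{X_0}$ has smaller dimension than $X$.

Let $\nu_j\in\Omega$ converge to $\nu\in X\setminus X_1$. After passing to a
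subsequence, there are $h_j\in H$ with $h_j\nu_j\to\nu'\in C$. Then
$(\nu,\nu')\in\overline R$, so $\nu'\in\overline{H\nu}$. As $\Omega$ is open and
invariant, $\nu\in\Omega$. Therefore $\Omega\setminus X_1$ is a union of some of the
finitely many components of $X\setminus X_1$. The induction hypothesis applies to
$\Omega\cap X_1=H(C\cap X_1)$.
\end{proof}

\subsection{Open orbits of the hull}
Let $\pi_\nu$ be the Kirillov representation of $N$ attached to $\nu\in\ng^*$, acting on
$\Hc_\nu$, and let $\chi_\nu(g)=\ee^{\ie\langle\nu,\log g\rangle}$ for $g\in N_\nu$. We
recall from \cite[Ch.~III]{AK71} that $L_\nu$ has a unitary representation $U$ on
$\Hc_\nu$ such that
\begin{equation}\label{AK}
U(x)\pi_\nu(g)U(x)^{-1}=\pi_\nu(xgx^{-1}),\qquad \pi_\nu(g')=\chi_\nu(g')U(g')
\end{equation}
for $x\in L_\nu$, $g\in N$ and $g'\in N_\nu$.

\begin{lemma}\label{model}
Assume that $\Omega=L\nu$ is open in $\ng^*$. Put $S=L_\nu N$ and $M=L/S$. Let
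$M'=L/S_0$ be the universal cover of the abelian group $M$, and let
$\ell\colon V\to M'$ be the natural linear map.
\begin{enumerate}[{\rm(i)}]
\item $\pi_\nu$ extends to a unitary representation $\wt\pi$ of $S$.
\item The twisted action of $(G,N)$ on $C^*(N)_\Omega$ is Morita equivalent to the
action of $V$ on $\Cc_0(M)$ by translations. In particular, $C^*(G)_\Omega$ is Morita
equivalent to $\Cc_0(M)\rtimes V$.
\item For $\xi\in\gg^*$ extending $\nu$, the map $\ell$ is bijective if and only if
$\Pf(\xi)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $g\mapsto\langle\nu,\log g\rangle$ is a homomorphism $N_\nu\to\RR$,
invariant under conjugation by $L_\nu$. Hence
\[
B(x,y):=\langle\nu,\log(xyx^{-1}y^{-1})\rangle\qquad(x,y\in L_\nu)
\]
depends only on $x$ and $y$ modulo $N_\nu$. The positive dilations form a connected
group that permutes the open $L$-orbits, so there is $l\in L$ with $l\nu=2\nu$. This $l$
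normalizes $L_\nu$ and acts trivially on $L_\nu/N_\nu\subseteq L/N$. Therefore
$2B(x,y)=B(l^{-1}xl,l^{-1}yl)=B(x,y)$, that is, $B=0$. Consequently
$L_\nu/\Ker\chi_\nu$ is abelian, and $\chi_\nu$ extends to a character $\chi$ of
$L_\nu$. By \eqref{AK}, the formula $\wt\pi(xg)=\chi(x)U(x)\pi_\nu(g)$ defines the
required extension.

(ii) The spectrum of $C^*(N)_\Omega$ is $\Omega/N=L/S$. So this algebra is equivariantly
isomorphic to the induced algebra $\Ind_S^L\Kc(\Hc_\nu)$, where $S$ acts by $\Ad\wt\pi$
\cite{Ec90}. The $\Cc_0$-sections of the Hilbert bundle $L\times_S\Hc_\nu\to M$ form an
$L$-equivariant imprimitivity bimodule between $C^*(N)_\Omega$ and $\Cc_0(M)$. Since
$\wt\pi|_N=\pi_\nu$, the group $N$ acts on this bimodule through its canonical
multipliers of $C^*(N)_\Omega$. So this is a Morita equivalence of twisted actions
\cite{Ec94}.

(iii) The map $\ell$ is onto if and only if $\gg\cdot\nu=\ng^*$, and it is injective if
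and only if $\gg_\nu\subseteq\ng$. If both conditions hold, every
$X\in\gg(\xi)\subseteq\gg_\nu$ lies in $\ng$ and is annihilated by
$\gg\cdot\nu=\ng^*$. So $\gg(\xi)=0$. Conversely, let $\Pf(\xi)\ne0$. Then
$\gg\cdot\nu=\ng^*$, and $\gg_\nu$ is the orthogonal of $\ng$ for the symplectic form
$\langle\xi,[\cdot,\cdot]\rangle$. Since $B=0$, the space $\gg_\nu$ is isotropic. Hence
it is contained in its own orthogonal, which is $\ng$.
\end{proof}

For even $n$, the inverse of $\Phi_{\ng^*}$ followed by $\int_{\gg^*}\ch$ is an
isomorphism
\[
\ind\colon K_0(C^*(G))\to\ZZ ,
\]
whose sign depends on an orientation of $\gg^*$. We also write $\ind$ for its composition
with $K_0(\Ic)\to K_0(C^*(G))$, where $\Ic$ is any ideal. For odd $n$ we have
$K_0(C^*(G))=0$.

\begin{proposition}\label{notrace}
Assume that $n$ is even and $\Pf=0$. Let $\Omega\subseteq\ng^*$ be a nonempty
$H$-invariant open set, and let $\tau$ be a trace on $C^*(G)_\Omega$. Then there is
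$x\in K_0(C^*(G)_\Omega)$ with $\ind(x)\ne0$ and $\tau_*(x)=0$.
\end{proposition}

\begin{proof}
We may replace $\Omega$ by any smaller nonempty invariant open set.

Case 1: $H$ has no open orbit in $\ng^*$.

By Rosenlicht's theorem there is a nonconstant invariant real rational function $f$ on
$\ng^*$. We may assume that $\Omega$ is connected and that $f$ is defined on $\Omega$.
Choose a continuous $h\colon\RR\to[0,1]$ such that $z=h\circ f$ equals $0$ on a nonempty
invariant open set $\Omega_0\subseteq\Omega$ and equals $1$ on another such set
$\Omega_1$. The function $z$ is a central multiplier of $C^*(G)_\Omega$. So $\tau$ is the
sum of the traces $\tau_0=\tau(z\,\cdot)$ and $\tau_1=\tau((1-z)\,\cdot)$, and $\tau_i$
vanishes on $C^*(G)_{\Omega_i}$. Let $x=\Phi_\Omega(\beta_{\wt\Omega})$. Then
$\ind(x)=\pm1$. As $\wt\Omega$ is connected, $x$ comes from $K_0(C^*(G)_{\Omega_i})$ for
both $i=0$ and $i=1$. Hence $\tau_{0*}(x)=\tau_{1*}(x)=0$.

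Case 2: $H$ has an open orbit in $\ng^*$.

The union of the open orbits is then dense, so we may assume that $\Omega$ is one of them.
We use the notation of Lemma~\ref{model}. The algebra $\Cc_0(M')\rtimes(S/S_0)$ is
$V$-equivariantly Morita equivalent to $\Cc_0(M)$. So the canonical morphism from
$\Cc_0(M')$ into it induces maps
\begin{gather}
K^*(M')\to K^*(M)\simeq K_*(C^*(N)_\Omega)\to K_*(C^*(N)),\label{first}\\
K_*(\Cc_0(M')\rtimes V)\to K_*(\Cc_0(M)\rtimes V)\simeq K_*(C^*(G)_\Omega)
\to K_*(C^*(G)),\label{second}
\end{gather}
and these correspond to each other under the Thom isomorphism.

Let $D\subseteq M$ be an evenly covered open ball, and let $\Omega_D\subseteq\Omega$ be its
preimage. The map $K^*(D)\to K^*(M)$ factors through $K^*(M')$. By Proposition~\ref{Kiso}
for $N$, the map $K^*(D)\simeq K_*(C^*(N)_{\Omega_D})\to K_*(C^*(N))$ is identified with
$K^*(\Omega_D)\to K^*(\ng^*)$. This map is onto, because $\Omega_D$ contains a ball. Hence
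the composition \eqref{first} is onto, and so is \eqref{second}.

On the other hand, $\Cc_0(M')\rtimes V$ is Morita equivalent to $\Cc_0(\RR^j)$, where
$j=\dim\Ker\ell+\dim\Coker\ell$. By Lemma~\ref{model}(iii) we have $j>0$, so every trace
vanishes on $K_0(\Cc_0(M')\rtimes V)$. The maps in \eqref{second} come from $*$-morphisms
and Morita equivalences, so $\tau$ pulls back to such a trace. We take for $x$ the image
of a generator of this $K_0$-group.
\end{proof}

\begin{proposition}\label{index}
Assume that $\Pf\ne0$.
\begin{enumerate}[{\rm(i)}]
\item For every open orbit $\Oc$ we have
$\Jc_\Oc\otimes\Kc\simeq\Cc(\widehat\Gamma)\otimes\Kc$, where $\widehat\Gamma$ is a torus
(possibly a point) on which the dual action is transitive.
\item Let $r_\Oc\colon K_0(\Jc_\Oc)\to\ZZ$ be the rank at any point of $\widehat\Gamma$.
The orientation of $\gg^*$ can be chosen so that, for all open orbits $\Oc$,
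\[
\ind(x)=\sgn(\Pf|_\Oc)\,r_\Oc(x)\qquad(x\in K_0(\Jc_\Oc)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $\Oc=G\xi=\wt\Omega$. The connected group $L$ preserves $\Oc$, so
Lemma~\ref{model} applies to $\Omega$, and $\ell$ is bijective. Thus $L=GS$ and
$M=V/\Gamma$, where $\Gamma=(S\cap G)/N$ is a discrete subgroup of $V$. So $\Jc_\Oc$ is
Morita equivalent to $C^*(\Gamma)=\Cc(\widehat\Gamma)$. Its irreducible representations
are
\[
\pi_\chi=\Ind_{S\cap G}^G(\wt\pi|_{S\cap G}\otimes\chi)\qquad(\chi\in\widehat\Gamma),
\]
and $\widehat V$ permutes them transitively.

(ii) We first show that $r_\Oc$ is proportional to $\ind$. The class of $\pi_\chi$ is
fixed by $G$. It is also fixed by $S$, because $\wt\pi$ is a representation of $S$ and
$L/N$ is abelian. Hence it is fixed by $H$.

The stabilizer $H_\xi$ has finitely many components. Choose a maximal compact subgroup $T$
of $H$ that contains a maximal compact subgroup of $H_\xi$. Then $T$ is a torus and
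$T/T_\xi\to\Oc=H/H_\xi$ is a homotopy equivalence. In particular, the orbit map $T\to\Oc$
is injective on rational cohomology.

An action of $T$ on an algebra $\Bc$ defines a morphism
$\alpha\colon\Bc\to\Cc(T)\otimes\Bc$. Consider the following property of a homomorphism
$r\colon K_*(\Bc)\to\ZZ$ that vanishes on $K_1(\Bc)$:
\begin{equation}\label{strong}
(\id\otimes r)(\alpha_*x)=r(x)\,1\in K^*(T)\qquad(x\in K_*(\Bc)).
\end{equation}
Here we use $K_*(\Cc(T)\otimes\Bc)=K^*(T)\otimes K_*(\Bc)$. Every action of a torus on an
elementary algebra is implemented by a unitary representation, so the rank on
$\Jc_\Oc/\Ker\pi_\chi$ satisfies \eqref{strong}. The maps $\ev_0$, $\ev_1$ on
$\Fc_\Omega$ and the quotient map are $T$-equivariant. Hence
$r:=r_\Oc\circ\Phi_\Omega$ satisfies \eqref{strong} for $\Bc=\Cc_0(\Oc)$.

By Poincar\'e duality, $r(x)=\int_\Oc\ch(x)\cup c$ for some $c\in H^{\rm even}(\Oc;\QQ)$.
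Let $m\colon T\times\Oc\to\Oc$ be the action. After the change of variables
$(t,\eta)\mapsto(t,t\eta)$, the identity \eqref{strong} becomes
\[
\int_\Oc(1\otimes\ch x)\cup m^*c=\int_\Oc(1\otimes\ch x)\cup(1\otimes c)
\qquad(x\in K^*(\Oc)).
\]
By duality again, $m^*c=1\otimes c$. Restricting to $T\times\{\xi\}$, we find that the
pullback of $c$ to $T$ has degree zero. Hence $c$ has degree zero, and $r_\Oc$ is
proportional to $\ind$. Both maps are onto $\ZZ$, so $\ind=\pm r_\Oc$ on $K_0(\Jc_\Oc)$.

By Proposition~\ref{sign}, $r_\Oc(\kappa_{n/2}\Phi_\Omega(\beta_\Oc))>0$. The symplectic
orientation of $\Oc$ is $\sgn(\Pf|_\Oc)$ times an orientation of $\gg^*$ that does not
depend on $\Oc$. So we may orient $\gg^*$ in such a way that
$\ind(\kappa_{n/2}\Phi_\Omega(\beta_\Oc))=\sgn(\Pf|_\Oc)$ for all $\Oc$. This determines
the signs.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for all $C^*$-algebras.

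(iii)$\Rightarrow$(i): By Lemma~\ref{ideals}, the quotient of $C^*(G)$ by an ideal
invariant under all automorphisms has the form $C^*(G)_Y$. This is an iterated crossed
product of a type~I algebra by $\RR$, so it satisfies the UCT. Now apply
Lemma~\ref{finite} and Theorem~\ref{AF}.

(iv)$\Rightarrow$(iii): If $\Pf=0$, there is no nonzero projection. Otherwise, a nonzero
projection $p$ is the sum of its components $p_\Oc\in\Jc_\Oc\otimes\Kc$. By
Proposition~\ref{index}, $\ind[p]=\pm\sum_\Oc r_\Oc[p_\Oc]\ne0$. In both cases (F1)
applies.

(iii)$\Rightarrow$(iv): If $C^*(G)$ is stably projectionless, then $\Pf=0$ by
Proposition~\ref{index}(i), and (iv) holds. So let $p\in C^*(G)\otimes\Kc$ be any nonzero
projection. By (F1), $n$ is even and $\ind$ does not vanish on any nonzero projection.
Moreover, $\ind$ has the same sign $\varepsilon$ on all nonzero projections; otherwise a
suitable direct sum of two of them, with multiplicities, would have class $0$.

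The ideal of $C^*(G)$ generated by $p$ is quasi-compact. By Lemma~\ref{finite} it equals
$C^*(G)_\Omega$ with $\Omega$ open and $H$-invariant. It is Morita equivalent to the unital
algebra $p(C^*(G)\otimes\Kc)p$, on whose $K_0$-group $\varepsilon\ind$ is a positive
multiple of a state. By (F3), there is a trace $\tau$ on $C^*(G)_\Omega$ with
\[
\tau_*=\varepsilon\ind\quad\text{on }K_0(C^*(G)_\Omega).
\]
Proposition~\ref{notrace} now shows that $\Pf\ne0$. Each $\Jc_\Oc\otimes\Kc$ contains a
nonzero projection, so Proposition~\ref{index} gives $\sgn(\Pf|_\Oc)=\varepsilon$ for all
open orbits $\Oc$.

It remains to show that $p\in\Jc(G)\otimes\Kc$. Fix $\Oc$. As a multiplier of
$\Jc_\Oc\otimes\Kc\simeq\Cc(\widehat\Gamma)\otimes\Kc$, the projection $p$ is a strongly
continuous field of projections over $\widehat\Gamma$. Its rank is constant, because the
dual action is transitive on $\widehat\Gamma$ and moves $p$ to homotopic projections.
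Suppose that this rank is nonzero. Then $\Jc_\Oc\subseteq C^*(G)_\Omega$, and $\tau$ is
nonzero on $\Jc_\Oc$ since $\ind$ is. So the restriction of $\tau$ to $\Jc_\Oc$ is given by
a nonzero measure $\mu$ on $\widehat\Gamma$, and
\[
\int_{\widehat\Gamma}\Tr\pi_\chi(p)\,d\mu(\chi)\le\tau(p)<\infty .
\]
Thus the rank is finite. A strongly continuous field of projections of constant finite rank
is norm continuous, so it defines an element $p_\Oc\in\Jc_\Oc\otimes\Kc$.

The difference $p-\sum_\Oc p_\Oc$ annihilates $\Jc(G)\otimes\Kc$. The annihilator of
$\Jc(G)$ is invariant under the dual action and $\{\Pf\ne0\}$ is dense, so this annihilator
is zero by Lemma~\ref{ideals}(i). Hence $p=\sum_\Oc p_\Oc$. \qed

\subsection{Exponential Lie groups}
A subset of $\gg^*$ is called \emph{saturated} if it is invariant under $G$ and under
translations by $[\gg,\gg]^\perp$. These are the sets $\wt Y$ with $Y\subseteq\ng^*$
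invariant.

\begin{definition}\label{pair}
Let $Z\subseteq\gg^*$ be closed and saturated. A \emph{positive pair in $Z$} consists of a
nonempty saturated relatively open set $W\subseteq Z$ and a \v Cech class
$c\in H^{\rm even}_c(W;\QQ)$ such that
\begin{itemize}
\item $W/G$ is quasi-compact, and
\item $\int_\Oc c>0$ for every saturated coadjoint orbit $\Oc\subseteq W$ that is closed in
$W$.
\end{itemize}
\end{definition}

\begin{proposition}\label{pairs}
Let $G$ be exponential and let $Y\subseteq\ng^*$ be closed and invariant. Then
$C^*(G)_Y\otimes\Kc$ contains a nonzero projection if and only if there is a positive pair
in $\wt Y$.
\end{proposition}

\begin{proof}
Let $Y'\subseteq Y$ be invariant and relatively open, and put $W=\wt{Y'}$ and
$\Bc=C^*(G)_{Y'}$. A saturated orbit $\Oc$ that is closed in $W$ is diffeomorphic to some
$\RR^{2d}$, and it defines an elementary quotient $\pi_\Oc(\Bc)$. By Propositions~\ref{Kiso}
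and~\ref{sign} and the naturality of $\Phi$,
\begin{equation}\label{formula}
(\Tr\circ\pi_\Oc)_*(\Phi_{Y'}x)=\kappa_d\int_\Oc\ch x\qquad(x\in K^0(W)).
\end{equation}

Suppose that $p\ne0$ is a projection. By Lemma~\ref{ideals}, the ideal it generates is such
an algebra $\Bc$, with quasi-compact spectrum $W/G$. Put $x=\Phi_{Y'}^{-1}[p]$. By
\eqref{formula}, $W$ and $c=\sum_d\kappa_d\ch_d(x)$ form a positive pair.

Conversely, let $(W,c)$ be a positive pair. The Chern character is a rational isomorphism.
So \eqref{formula} gives $y\in K_0(\Bc)$ with $(\Tr\circ\pi_\Oc)_*(y)>0$ for all saturated
orbits $\Oc$ closed in $W$. The algebra $\Bc$ is quasi-compact and of type~I, so it has an
elementary quotient and hence a nonzero trace. By Proposition~\ref{proj}, it suffices to
show that the cone of traces $\tau$ with $\tau_*(y)\le0$ is zero.

Assume the contrary. This cone has a compact base and is invariant under the abelian group
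$\widehat V\simeq\ng^\perp$. By the Schauder--Tychonoff theorem, each element of
$\widehat V$ has an eigenvector in every nonzero closed invariant subcone. Its eigenvectors
for a given eigenvalue again form a closed invariant subcone. So a minimal such subcone,
which exists by Zorn's lemma, contains a common eigenvector $\tau\ne0$.

By \cite[8.8.5]{Di64}, $\tau=\int\Tr\circ\pi\,d\mu(\pi)$ for a unique measure $\mu$ on
$\widehat\Bc=W/G$. Since $\tau$ is densely defined, $\mu$ is concentrated on the
representations by compact operators, that is, on orbits closed in $W$. For the element $a$
of (F2), quasi-compactness gives $\inf_\pi\|\pi(a)\|>0$, so $\mu$ is finite. Automorphisms
preserve its total mass. Hence the eigenvalues are $1$, and $\mu$ is invariant under
$\ng^\perp$.

As $G$ is exponential, its orbits in $\ng^*$ are locally closed and their stabilizers are
connected. Thus $Y'/G$ is countably separated. The fibres of $W/G\to Y'/G$ are the orbits of
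$\ng^\perp$. The stabilizer of $G\xi$ in $\ng^\perp$ is the range of the homomorphism
$g\mapsto g\xi-\xi$ on the connected group $G_{\xi|_\ng}$, so it is a linear subspace. The
fibres are therefore vector spaces, and $\mu$ disintegrates into translation-invariant
probability measures on them. It follows that $\mu$ is concentrated on one-point fibres,
that is, on saturated orbits. But then
$\tau_*(y)=\int(\Tr\circ\pi)_*(y)\,d\mu(\pi)>0$, a contradiction.
\end{proof}

\begin{theorem}\label{exp}
For an exponential Lie group $G$ the following assertions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $C^*(G)$ is stably finite (equivalently, quasidiagonal or AF-embeddable).
\item $\Pf$ does not change sign, and there is no positive pair in
$\{\xi\in\gg^*\mid\Pf(\xi)=0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\Jc(G)$ is a finite direct sum of elementary algebras. So projections lift from
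$(C^*(G)/\Jc(G))\otimes\Kc$ to $C^*(G)\otimes\Kc$: a self-adjoint lift has countable
spectrum, and functional calculus applies. Hence all projections of $C^*(G)\otimes\Kc$ lie
in $\Jc(G)\otimes\Kc$ if and only if $C^*(G)/\Jc(G)$ is stably projectionless. This quotient
is $C^*(G)_Y$ with $\wt Y=\{\Pf=0\}$. Now use Theorem~\ref{main} and
Proposition~\ref{pairs}.
\end{proof}

\section{Examples}\label{examples}

We first illustrate the two conditions in Theorem~\ref{main}(iv). We then show that the
cohomology class in Theorem~\ref{exp} cannot be dispensed with. We use repeatedly that a
space with a continuous open map to $\RR$ has no nonempty quasi-compact open subset.

\subsection{Groups of dimension four}

\begin{example}
Let $\gg$ be the product of two $ax+b$-algebras, with $[A_j,B_j]=B_j$. Then
$\Pf(\xi)=\pm\xi(B_1)\xi(B_2)$. On each hyperplane $\xi(B_j)=0$ the function $\xi(A_j)$ is
invariant and open, so there is no positive pair in $\{\Pf=0\}$. Thus $C^*(G)$ fails to be
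stably finite only because $\Pf$ changes sign.
\end{example}

\begin{example}
Let $[X,Y]=Z$, $[A,X]=aX$, $[A,Y]=bY$ and $[A,Z]=(a+b)Z$, where $a+b\ne0$. Then
$\Pf(\xi)=\pm(a+b)\xi(Z)^2$ is semidefinite. If $ab>0$, a positive pair in $\{\Pf=0\}$ is
given by the set where $(\xi(X),\xi(Y))\ne0$ and the Poincar\'e dual of the suitably oriented
circle $\xi(X)^2+\xi(Y)^2=1$, $\xi(A)=0$. If $ab\le0$, there is a continuous open invariant
function on $\{\Pf=0\}$, hence no positive pair. So $C^*(G)$ is AF-embeddable exactly when
$ab\le0$, in agreement with \cite[Prop.~4.4]{BB21b}.
\end{example}

\begin{example}
Let $G=\CC\rtimes\CC$ be the universal cover of the complex $ax+b$-group, which is not
exponential. Here $\Pf(\xi)$ is a nonzero multiple of $\|\xi|_\ng\|^2$ and
$C^*(G)/\Jc(G)\simeq\Cc_0(\RR^2)$. So $C^*(G)$ is AF-embeddable, although it is not stably
projectionless.
\end{example}

\subsection{A quasi-compact open set without projections}

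\begin{theorem}\label{toric}
There is a completely solvable Lie group $G$ such that $\widehat G$ has a nonempty
quasi-compact open subset while $C^*(G)$ is stably projectionless. In particular, $C^*(G)$ is
AF-embeddable and $G$ has no open coadjoint orbit.
\end{theorem}

\begin{proof}
We start from the quotient construction of toric geometry \cite{Cox95}, applied to a family
of overlapping cones.

Step 1: a cocompact action.

Consider the octahedron in $\RR^3$ with six vertices $\pm e_1,\pm e_2,\pm e_3$ and eight
facets. Let $I$ be the set of the $24$ pairs $i=(v,t)$, where $t$ is a facet and $v=:v_i$ is
a vertex of $t$. An \emph{admissible triple over the facet $t=\{u_1,u_2,u_3\}$} is a set
$\{(u_1,t_1),(u_2,t_2),(u_3,t_3)\}\subseteq I$ such that $t_j=t$ for at least one $j$. A
subset of $I$ is \emph{admissible} if it lies in an admissible triple. Define
\[
\Omega=\bigl\{b\in\RR^I\mid\{i\mid b_i=0\}\text{ is admissible}\bigr\},\qquad
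\ag=\Bigl\{a\in\RR^I\Bigm|\sum_ia_iv_i=0\Bigr\}.
\]
The vector group $\ag$ acts by $b_i\mapsto\ee^{a_i}b_i$. The set $\Omega$ is covered by the
invariant open sets $\Omega_\sigma=\{b\mid b_i\ne0\text{ for }i\notin\sigma\}$, where $\sigma$
runs over the admissible triples. The action on $\Omega_\sigma$ is free and proper, with
slice $\{|b_i|=1\text{ for }i\notin\sigma\}$. So all orbits are free and closed in $\Omega$.

Let $b\in\Omega$ have zero set $\rho$, and put $z(b)=-\sum_{i\notin\rho}(\log|b_i|)v_i$. If
$\sigma\supseteq\rho$ is an admissible triple and $z(b)=\sum_{i\in\sigma}z_iv_i$, then the
orbit of $b$ meets the slice at a point with $|b_i|=\ee^{-z_i}$ for
$i\in\sigma\setminus\rho$. We can choose $\sigma$ so that all these $z_i$ are nonnegative.
Indeed, if $|\rho|\le2$, choose the facet $t$ according to the signs of the remaining
coordinates of $z(b)$, and complete $\rho$ by pairs $(v,t)$. Hence every orbit meets a fixed
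compact subset of $\Omega$.

Step 2: $\Cc_0(\Omega)\rtimes\ag$ is stably projectionless.

Let $q$ be a projection in a matrix algebra over it. We replace $q$ by the direct sum of its
images under all sign changes of the coordinates. Let $\pi_b$ be the irreducible
representation attached to the orbit of $b$. The rank of $\pi_b(q)$ is finite, since the
orbit is closed. By homotopy it is invariant under $(0,\infty)^I$. So it depends only on the
zero set $\rho$ of $b$, and we denote it by $r(\rho)$. We claim that
\begin{equation}\label{balance}
r(\rho)=\sum_{\sigma\supseteq\rho,\ \sigma\text{ over }t}r(\sigma)
\end{equation}
whenever $|\rho|\le1$ and the facet $t$ contains $v_i$ for $i\in\rho$.

Choose points $b^\lambda$ with nonnegative coordinates and zero set $\rho$ such that
$z(b^\lambda)=\lambda\sum_{v\in t}v$, and let $\lambda\to+\infty$. Let $b^\sigma$ have
coordinates $0$ on $\sigma$ and $1$ elsewhere; among the sets $\Omega_{\sigma'}$, it lies only
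in $\Omega_\sigma$. If $\sigma$ occurs in \eqref{balance}, then the orbit of $b^\lambda$ meets
the slice of $\Omega_\sigma$ at a point that tends to $b^\sigma$. For every other $\sigma$,
this orbit misses $\Omega_\sigma$ or tends to infinity in the slice. By a partition of unity,
\[
\int_\ag f(ab^\lambda)\,da\longrightarrow
\sum_{\sigma\supseteq\rho,\ \sigma\text{ over }t}\ \int_\ag f(ab^\sigma)\,da
\qquad(f\in\Cc_c(\Omega)).
\]
Now $\Tr\pi_b(g^*g)=\int_\ag(g^*g)(0,ab)\,da$ for $g\in\Cc_c(\ag\times\Omega)$. So the
positive functionals $\Tr\pi_{b^\lambda}(g\,\cdot\,g^*)$ are bounded and converge on a dense
subalgebra, hence everywhere, to $\sum_\sigma\Tr\pi_{b^\sigma}(g\,\cdot\,g^*)$. Taking a
matrix $g$ close to $q$, we can write $q=hg^*gh$ with $h\ge0$. Then
$\Tr\pi_b(q)=\Tr\pi_b(gh^2g^*)$, and \eqref{balance} follows.

Write $r(v,t)$ for $r(\{(v,t)\})$. By \eqref{balance} and the definition of admissible
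triples,
\[
\sum_{t\ni v}r(v,t)=r(\emptyset)\ \text{ for each vertex }v,\qquad
\sum_{v\in t}r(v,t)\ge r(\emptyset)\ \text{ for each facet }t .
\]
Summing, we get $6r(\emptyset)\ge8r(\emptyset)$, so $r(\emptyset)=0$. Thus $q$ vanishes on a
dense subset of the spectrum, and $q=0$.

Step 3: the group.

Let $\Sc$ be the set of non-admissible subsets of $I$. Then $b\in\Omega$ if and only if
$b_S:=(b_i)_{i\in S}\ne0$ for all $S\in\Sc$. Consider the vector space
\[
\Ec=\RR^I\oplus\RR\oplus\bigoplus_{S\in\Sc}\RR^S\ni(b,y,(w_S)_S).
\]
Let $(a,s)\in\ag\times\RR$ and $u\in\RR^\Sc$ act on it by
\[
(a,s)\colon(b_i,y,w_{S,i})\mapsto(\ee^{a_i}b_i,\ \ee^sy,\ \ee^{a_i+s}w_{S,i}),\qquad
u\colon w_S\mapsto w_S+u_Sb_S .
\]
This defines a triangular representation of a group $P=\RR^\Sc\rtimes(\ag\times\RR)$. Put
$G=\Ec^*\rtimes P$. It is completely solvable, and $C^*(G)=\Cc_0(\Ec)\rtimes P$.

Over $\Omega$, the group $\RR^\Sc$ acts freely and properly. Its quotient is the vector
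bundle $E\to\Omega$ with fibres $E_b=\RR\oplus\bigoplus_S\RR^S/\RR b_S$, of rank at least $2$.
So the ideal of $C^*(G)$ over $\Omega$ is Morita equivalent to
$\Cc_0(E)\rtimes(\ag\times\RR)$, where $\RR$ acts by dilations. The complement of the zero
section gives an ideal that is Morita equivalent to $\Cc_0(E^1)\rtimes\ag$, where $E^1$ is the
bundle of rays in $E$. The spectrum $E^1/\ag$ of this ideal is quasi-compact by Step~1. It is
the required open subset of $\widehat G$.

Step 4: $C^*(G)$ is stably projectionless.

Suppose that $p\ne0$ is a projection in $C^*(G)\otimes\Kc$. Its support
$W\subseteq\widehat G=\gg^*/G$ is quasi-compact and open. Let $\upsilon_S$ be the coordinate
on $\gg^*$ given by the generator of $u_S$. On the invariant subspace $\{b_S=0\}$ of $\gg^*$,
the group $G$ only rescales $\upsilon_S$ by $\ee^{-s}$ and $y$ by $\ee^s$. So $y\upsilon_S$ is
an invariant open function there, and $W$ misses this subspace. Thus $W$ lies over $\Omega$.

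Choose a closed orbit $\ag b\subseteq\Omega$ over which $W$ has a point. The part of
$\widehat G$ over that orbit is the spectrum of $\Cc_0(E_b)\rtimes\RR$. It consists of an open
connected sphere $E^1_b$ and a closed line of characters, and $W$ meets it in a nonempty
quasi-compact open set. That set misses the line, and so it is the whole sphere. Hence $W$
lies in $E^1/\ag$ and contains the orbit of the ray $\{y>0,\ w=0\}$ over $b$. These rays form
a closed invariant copy of $\Omega$ in $E^1$. So $p$ gives a nonzero projection in
$(\Cc_0(\Omega)\rtimes\ag)\otimes\Kc$, which contradicts Step~2.

The last assertion follows from Proposition~\ref{index}(i) and Theorem~\ref{main}.
\end{proof}

\end{document}
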